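# Exact Late-Stage Kinetics of the Spherical Phase Field Model at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behaviour of the spherical phase field model at every positive temperature, without a scaling ansatz or a quasilinear approximation. Every solution is shown to converge. In the mixed phase we obtain the order parameter and the structure factor with their logarithmic corrections and amplitudes. These do not depend on the initial fluctuations, and they differ from the zero temperature ones however weak the noise. On the boundary of the mixed phase, for $2<d<4$, one self-similar solution attracts all the others. In the pure phase the order parameter has a $t^{-d/2}$ tail, whose amplitude we compute. In three dimensions these results cover the whole phase diagram at $T>0$.

---

The phase field model describes solidification through a non-conserved order parameter $\phi$ coupled to a conserved thermal field $U$. For the scalar model, a one-sided bound on the coarsening rate was proved by Dai and Pego [1]. Marini Bettolo Marconi, Crisanti and Iori [2] replaced the local quartic term by a global one, which closes the equations for the mean fields and their correlations. They argued that the mean order parameter tends to $2Q$, where $Q$ is the mean of $U$, whenever $|Q|\le1/2$, and that this mixed phase coarsens with multiscaling.

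Their kinetic analysis freezes the self-consistent mass along pieces of the trajectory. It also drops the noise, taking zero temperature as representative of the ordered phase. For the $O(n\to\infty)$ version of the model [3], the same approximation gives a peak wavevector $k_m^4\sim d\ln t/4t$. This is the zero temperature law of Coniglio and Zannetti for model B [4].

The closest finite temperature results concern the spherical model B, which has a single field. Coniglio, Ruggiero and Zannetti [5] inserted a power-law ansatz and dropped logarithmic factors. They predicted that noise replaces $d$ by $d-2$ in the multiscaling exponents. A self-similar solution at the critical point was found in Refs. [5,6], again from an ansatz. These works do not show that a given initial state approaches the assumed form.

In the present paper we solve the late-stage problem for the two coupled fields at all $T>0$. We prove convergence from arbitrary initial data, and we obtain the structure factor of the mixed phase with vanishing relative error. This establishes the exponents of Ref. [5] for the phase field model and supplies the powers of $\ln t$ and the constants left undetermined there.

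Section I states the model. Section II proves convergence by means of the free energy. Section III isolates the slow mode and derives a comparison principle. Section IV obtains the asymptotic solution in the three regimes, and the conclusions collect the resulting rules.

## I. Spherical phase field model

We start from the closed, infinite volume equations of Ref. [2]. In the notation used there, we measure lengths in units of $\xi\sqrt{2/\lambda}$ and times in units of $\xi^2/2D\lambda^2$. We write $g$ for $2g/\lambda$ and set
$$\psi=2U,\qquad q=2Q,\qquad \Gamma=\frac{\Gamma_\phi\xi^2}{4D\lambda},\qquad T=\frac{2T_f}{\lambda}\Big(\frac{\lambda}{2\xi^2}\Big)^{d/2}.$$
The variable $p=k^2$ ranges over $(0,P]$, where $P$ is a cutoff. The measure $d^dk/(2\pi)^d$ becomes $d\mu=\kappa p^{d/2-1}dp$, with $\kappa=|S^{d-1}|/2(2\pi)^d$.

The mean order parameter $m(t)$ and the $2\times2$ matrix $C(p,t)$ of connected correlations of $(\phi,\psi)$ obey
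$$\dot m=-\Gamma[(1+a)m-q],\qquad a=g(m^2+S-1),\qquad S=\int C_{11}\,d\mu, \tag{1}$$
$$\dot C=-LHC-CHL+2TL. \tag{2}$$
Here $H=H(p+a)$ and
$$L=\begin{pmatrix}\Gamma&0\\0&p/2\end{pmatrix},\qquad H(z)=\begin{pmatrix}1+z&-1\\-1&1\end{pmatrix}.$$
The quadratic form of $H(z)$ is $z\phi^2+(\phi-\psi)^2$. The mean temperature shift is $\bar u=(q-m)/2$.

Throughout, $T,g,\Gamma>0$ and $d\ge1$. The initial data are any $m(0)$ and any bounded, measurable, non-negative matrix $C(p,0)$. We write $a_-=\max(-a,0)$. The symbols $\lesssim$ and $O(\cdot)$, and the constant $c>0$, are uniform in $p$ and $t$.

The propagator $G(t,s)$ of $-LH$ has non-negative entries, which decrease when $a$ increases. Since $a\ge-g$, its row sums are at most $e^{\Gamma g(t-s)}$, so the solution exists for all times. The noise term gives $C\ge cp$ for $t\ge1$, as long as $a$ is bounded.

Define
$$T_c^{-1}=\int\frac{d\mu}{p},\qquad N=1-q^2-\frac{T}{T_c},$$
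with $N=-\infty$ for $d\le2$. If $N\ge0$, put $a_*=0$. If $N<0$, let $a_*$ be the unique positive root of
$$\frac{a}{g}=\frac{q^2}{(1+a)^2}+T\int\frac{d\mu}{p+a}-1 .$$
In both cases put $m_*=q/(1+a_*)$, $S_*=1+a_*/g-m_*^2$ and $H_*=H(p+a_*)$.

## II. Free energy and approach to equilibrium

Let $\alpha=a-a_*$ and $\delta=m-m_*$. The excess free energy is a sum of non-negative terms,
$$E=\frac{\alpha^2}{4g}+\frac{1+a_*}{2}\delta^2+\int E_p\,d\mu,\qquad E_p=\frac12\operatorname{tr}H_*C-T-\frac T2\ln\det\frac{H_*C}{T}.$$
It is finite at $t=1$. With $J=H-TC^{-1}$ and $I_p=\operatorname{tr}(LJCJ)$, Eq. (2) gives $\dot E_p=-I_p-\alpha\dot C_{11}/2$. Using Eq. (1) we find
$$\dot E=-I,\qquad I=\dot m^2/\Gamma+\int I_p\,d\mu . \tag{3}$$
Hence $a$, $m$ and $S$ are bounded, and $|\alpha|+|\delta|\lesssim E^{1/2}$.

### A. Two bounds on the dissipation

Let $\mathbf 1=(1,1)^{\sf T}$ and $\mathbf e=(1,0)^{\sf T}$. We have $L\ge cp\,\mathbf 1\mathbf 1^{\sf T}$ and $\mathbf 1^{\sf T}JC\mathbf e=(p+a)C_{11}-T$. The Cauchy–Schwarz inequality therefore yields
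$$I_p\ge c\,pC_{11}\,(p+a-T/C_{11})^2 . \tag{4}$$
For $p<a_-$ the right side is at least $4cTp(a_--p)$. Integrating over $p$ and time,
$$\int_t^\infty a_-^{2+d/2}\,ds\lesssim E(t). \tag{5}$$

The second bound is a Bakry–Émery computation [7]. Put $\Sigma=L^{-1/2}CL^{-1/2}$, $\hat H=L^{1/2}HL^{1/2}$ and $\hat J=\hat H-T\Sigma^{-1}$. Then $\dot\Sigma=-\hat J\Sigma-\Sigma\hat J$ and $I_p=\operatorname{tr}\hat J\Sigma\hat J$, whence
$$\dot I_p=-\dot a\,\dot C_{11}-2T\operatorname{tr}\hat J^2-2\operatorname{tr}(\hat H\hat J\Sigma\hat J).$$
Suppose $a\ge-1/2$. The larger eigenvalue of $\hat H$ is at least $\Gamma/2$, and $\det\hat H=\Gamma p(p+a)/2$. Thus $\hat H\ge-a_-^2/4$. Also $\frac{d}{dt}(\dot m^2/\Gamma)\le-2\dot a\,m\dot m$. The terms containing $\dot a$ add up to $-\dot a^2/g$, so
$$I(t)\le I(s)\exp\Big(\frac12\int_s^t a_-^2\Big),\qquad s\le t. \tag{6}$$

### B. Decay of the free energy

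We use the evolution variational inequality for the Wasserstein distance between Gaussians [8], which we derive directly. Fix positive matrices $\tilde C(p)$, and denote by a tilde the quantities built from them. Let $Z>0$ solve $Z\Sigma Z=\tilde\Sigma$, and set
$$W_p=\operatorname{tr}(1-Z)\Sigma(1-Z)=\operatorname{tr}(1-Z)\Sigma+\operatorname{tr}(1-Z^{-1})\tilde\Sigma .$$
Then $0\le W_p\le\operatorname{tr}(\Sigma+\tilde\Sigma)$. The last expression is stationary in $Z$, so
$$\dot W_p=\operatorname{tr}(1-Z)\dot\Sigma=-\operatorname{tr}H(C-\tilde C)-\operatorname{tr}H\Omega+2T\operatorname{tr}(1-Z),$$
where $\Omega=L^{1/2}(1-Z)\Sigma(1-Z)L^{1/2}$.

The matrix $\Omega$ is the covariance of the difference of two vectors with covariances $C$ and $\tilde C$. Hence $\Omega_{11}\le2(C_{11}+\tilde C_{11})$. Moreover $\operatorname{tr}H\Omega\ge(p+a)\Omega_{11}$ and $\operatorname{tr}(1-Z)\le-\ln\det Z$. Therefore
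$$\dot W_p\le-2(E_p-\tilde E_p)-\alpha(C_{11}-\tilde C_{11})+2a_-(C_{11}+\tilde C_{11})1_{p<a_-}.$$
For the uniform mode, Eq. (1) gives $\frac{d}{dt}(\delta^2/\Gamma)=-(2+a_*+a)\delta^2-\alpha(m^2-m_*^2)$. We add these relations, integrate in time, and write $W=\delta^2/\Gamma+\int W_p\,d\mu$ and $\tilde E=\int\tilde E_p\,d\mu$. The result is
$$2\int_1^tE\,ds\le W(1)+\int_1^t\big[2\tilde E+\alpha(\tilde S-S_*)+r\big]ds, \tag{7}$$
$$r=a_-\delta^2+2a_-\int_{p<a_-}(C_{11}+\tilde C_{11})\,d\mu .$$

Let $p_0=t^{-1/2}$, and take $\tilde C=TH_*^{-1}$ for $p>p_0$. The choice for $p\le p_0$ depends on the sign of $N$.

If $N<0$, take $\tilde C=C(p,1)$. Then $W(1)\lesssim1/p_0$ and $\tilde E+|\tilde S-S_*|\lesssim p_0^{d/2}|\ln p_0|$.

If $N\ge0$, take $\tilde C=TH(p_1)^{-1}$, with $p_1\le p_0$ fixed by
$$\frac{T}{p_1}\int_0^{p_0}d\mu=N+T\int_0^{p_0}\frac{d\mu}{p}.$$
Then $\tilde S=S_*$. Since $H(p)H(p_1)^{-1}$ has eigenvalues $1$ and $p/p_1$, we obtain
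$$\tilde E\lesssim Np_0+p_0^{d/2},\qquad W(1)\lesssim1+\frac N{p_0}+p_0^{d/2-2}+\int_{p_0}^P\frac{d\mu}{p^2}.$$

In both cases $r\lesssim a_-$. As $E$ decreases, Eq. (7) implies
$$tE(t)\lesssim t^{\nu}+\int_1^ta_-\,ds, \tag{8}$$
with $\nu=1/2$ for $N\ge0$ and $\nu=4/5$ for $N<0$. By Eq. (5) and Hölder's inequality, the integral is $O(t^{(d+2)/(d+4)})$. We have proved the following.

**Theorem 1.** *Every solution satisfies $|m-m_*|+|a-a_*|\lesssim t^{-\beta}$ for some $\beta\in(0,1/2)$.*

A better exponent will be needed when $N=0$ and $2<d<4$. The number $pC_{11}/T$ is a Rayleigh quotient of $H_*^{1/2}CH_*^{1/2}/T$. Since $(1-y)^2\le2(y-1-\ln y)$ for $0<y\le1$, it follows that $T/p-C_{11}\lesssim E_p^{1/2}/p$. Consequently
$$\int_{p<a_-}\!C_{11}\,d\mu=S-S_*+T\!\int_{p<a_-}\!\frac{d\mu}p+\int_{p\ge a_-}\!\Big(\frac Tp-C_{11}\Big)d\mu\lesssim a_-^{d/2-1}+E^{1/2}a_-^{d/4-1}.$$
Here $\tilde C_{11}\lesssim1/p$ as well, so $r\le E+O(a_-^{d/2})$. Equation (7) becomes
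$$tE(t)\lesssim t^{1-d/4}+\int_1^ta_-^{d/2}ds.$$
Let $M(t)=\sup_{1\le s\le t}s^{d/4}E(s)$. Equation (5) and Hölder's inequality on dyadic intervals bound the integral by a constant times $M^{d/(d+4)}t^{1-d/4}$. Hence $M\lesssim1+M^{d/(d+4)}$, and $M$ is bounded. Thus
$$E\lesssim t^{-d/4}\quad\text{and}\quad\beta=d/8\qquad(N=0,\ 2<d<4). \tag{9}$$

## III. The slow mode

In this section $N\ge0$, so that $d>2$ and $|a|\lesssim t^{-\beta}$. The matrices $LH$ at different times do not commute, but a Riccati transformation makes the system exactly triangular. Consider
$$\dot w=\Gamma[(p+a)(1-w)-w]-\tfrac p2\,w(1-w).$$
For $a=0$ the right side has one root $w_*(p)$ in $[0,1)$, where its slope is at most $-\Gamma$. This root is smooth in $p$, is comparable to $p$, and equals $p+O(p^2)$.

Start $w$ from $w_*$ at a time after which $|a|$ is small. By the stability of the root, $w-w_*=O(t^{-\beta})$. Differentiating the equation in $p$ gives the same bound for $\partial_p(w-w_*)$. With $b(t)=-w(0,t)$ we get
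$$w=w_*-b+O(pt^{-\beta}),\qquad\dot b=-\Gamma[(1+a)b+a]. \tag{10}$$

Put $\rho=1-w$ and $v=\phi-\rho\psi$. Let $V$, $Y$ and $\Psi$ be the $vv$, $v\psi$ and $\psi\psi$ correlations, and let $\gamma=\Gamma(1+p+a)+p\rho/2$. Then $C_{11}=V+2\rho Y+\rho^2\Psi$, and Eq. (2) becomes
$$\dot V=-2\gamma V+T(2\Gamma+p\rho^2),$$
$$\dot Y=-(\gamma+pw/2)Y+pV/2-Tp\rho,$$
$$\dot\Psi=-pw\Psi+p(T+Y).$$

A star will denote the stationary values at $a=0$, which correspond to $C=TH(p)^{-1}$. They satisfy $\Psi_*=T(1+p)/p$, $Y_*=O(p)$ and $T+Y_*=w_*\Psi_*\ge c$. Since $\gamma\ge c$,
$$V-V_*=O(t^{-\beta}),\qquad Y-Y_*=O(pt^{-\beta}+e^{-ct}). \tag{11}$$
We move the origin of time so that $T+Y>0$ for all $t\ge0$. None of the results below is affected by such a shift. With $B(t)=\int_0^tb$ we have
$$\Psi(p,t)=\Psi(p,0)R(t,0)+p\int_0^t(T+Y)R(t,s)\,ds, \tag{12}$$
$$R(t,s)=e^{-p\int_s^tw}=\exp\big\{p[B(t)-B(s)]-pw_*(t-s)[1+O(t^{-\beta})]\big\}.$$

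Let $F$ be a continuous trial function with $|F(s)|\lesssim1+s$. Define $\Psi^F$ by replacing $B$ with $F$ in this formula and leaving everything else unchanged. Put $C^F=V+2\rho Y+\rho^2\Psi^F$, so that $C^B=C_{11}$.

**Comparison principle.** *If $S(t)<\int C^Fd\mu$ for all large $t$, then $B-F$ is bounded above. If the opposite strict inequality holds for all large $t$, then $B-F$ is bounded below.*

Suppose that $B-F$ is unbounded above. It then attains its running maximum at arbitrarily late times $t$. At such a time $B(t)-B(s)\ge F(t)-F(s)$ for every $s\le t$. All terms of Eq. (12) are non-negative, so $C_{11}\ge C^F$ for every $p$. This contradicts the assumption. The second statement follows in the same way from running minima.

To apply the principle we need $C^F$ in two ranges of $p$. Let $h(t)$ be $t^{-1/2}$ or a function of order $(\ln t/t)^{1/2}$, and let $K$ be a large constant.

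For $p\le Kh$ we have $p^2t(p+t^{-\beta})\to0$. The transient in Eq. (11) adds only $O(p)R(t,0)$ to Eq. (12). Uniformly in this range,
$$C^F=O(1)+[1+o(1)]\,e^{pF(t)-p^2t}\Big[O(1)+Tp\int_0^te^{p^2s-pF(s)}ds\Big]. \tag{13}$$

For $p\ge Kh$, assume that $|F(t)-F(s)|\lesssim h(t)(t-s)$ for $0\le s\le t$. The exponent of $R$ is then $-pw_*(t-s)[1+O(h/p+t^{-\beta})]$. We insert $T+Y_*=w_*\Psi_*$ and Eq. (11), and use $e^{-cp^2t}\lesssim h/p$. This gives
$$\Psi^F/\Psi_*=1+O(h/p+t^{-\beta}),\qquad pC^F=T+O(h/p+t^{-\beta}), \tag{14}$$
with constants independent of $K$.

## IV. Long time behaviour

### A. The mixed phase

Let $N>0$. For large $t$, define $\ell(t)$ as the large root of the first equation below, and $p_m$ by the second:
$$\ell^{\,d/4-2}e^{\ell}=\frac{2N}{\sqrt\pi\,\kappa T}\,t^{(d-2)/4},\qquad p_m=\sqrt{\ell/t}. \tag{15}$$
Explicitly,
$$\ell=\frac{d-2}{4}\ln t+\frac{8-d}{4}\ln\Big(\frac{d-2}{4}\ln t\Big)+\ln\frac{2N}{\sqrt\pi\,\kappa T}+o(1).$$

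**Theorem 2.** *If $N>0$, every solution satisfies*
$$a=-[1+o(1)]\,p_m,\qquad m=q+[q+o(1)]\,p_m .$$
*For every $\epsilon>0$, uniformly in $x=p/p_m\ge\epsilon$,*
$$C_{11}(p,t)=[1+o(1)]\Big[\frac{T}{2p\ell}\,e^{\ell x(2-x)}+\frac{T}{p-p_m}\,1_{x>3/2}\Big]. \tag{16}$$

The threshold $3/2$ is only a convenience, since the second term matters only for $x\ge2-o(1)$. The proof has three steps.

*Step 1: trial functions.* For real $\eta$ let $F_\eta=2\sqrt{t\ell}+\eta/p_m$ at large $t$, continued smoothly to $t=0$. Since $t\dot\ell$ is bounded, $\dot F_\eta=p_m[1+O(1/\ell)]$. Let $F=F_\eta+o(1/p_m)$. Then
$$pF(t)-p^2t=\ell x(2-x)+\eta x+o(1)$$
for bounded $x$. We evaluate the integral in Eq. (13) for $\epsilon\le x\le K$. Put $\sigma=s/t$ and fix a small $\zeta>0$.

For $\sigma\le t^{-\zeta}$ the integrand is bounded, and the contribution is $O(t^{1-\zeta})$.

For $t^{-\zeta}\le\sigma\le\zeta$ we have $\ell(s)/\ell(t)=1+O(\zeta)$. The exponent is $-2x\ell\sqrt\sigma\,[1+O(\sqrt\zeta)]$, and the contribution is $[1+O(\sqrt\zeta)]/2p^2\ell$. This is of order $t/\ell^2$ and dominates the previous one.

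For $\sigma\ge\zeta$ the exponent is $\ell(x^2\sigma-2x\sqrt\sigma)+O(1)$. If $x\le3/2$, it is below $-c\ell$ and the range is negligible. If $x>3/2$, convexity in $\sqrt\sigma$ shows that on $\zeta\le\sigma\le1/4$ it lies at least $c\ell$ below the larger of its values at $\sigma=0$ and $\sigma=1$. That range is again negligible. For $\sigma\ge1/4$, the exponent minus its value at $s=t$ is at most $-cp^2(t-s)+O(1)$. When $t-s=O(p^{-2})$, this difference equals $-p(p-p_m)(t-s)+o(1)$. By dominated convergence the endpoint contributes $[1+o(1)]\,T/(p-p_m)$ to $C^F$.

Letting $\zeta\to0$, we find that $C^F$ obeys Eq. (16) on $\epsilon\le x\le K$, with an extra factor $e^{\eta x}$ in the first term.

For $x\le\epsilon$, Eq. (13) gives $C^F\lesssim(1+pt)e^{2\epsilon\ell}$. This range carries a weight at most $t^{-(d-2)(1-2\epsilon)/4+o(1)}$, which vanishes for $\epsilon<1/2$. A Gaussian integration around $x=1$ and Eq. (15) now give
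$$\int_{x\le K}C^Fd\mu=\frac{\kappa T}{2\ell}\,p_m^{d/2-1}e^{\ell+\eta}\sqrt{\frac\pi\ell}+o(1)=Ne^\eta+o(1).$$

*Step 2: comparison.* The function $F_\eta$ satisfies the assumption of Eq. (14) with $h=p_m$. Since $\int d\mu/p$ is finite, dominated convergence shows that the modes $x>K$ contribute $T/T_c+o(1)$. Thus $\int C^{F_\eta}d\mu\to T/T_c+Ne^\eta$.

By Theorem 1, $S\to T/T_c+N$. The comparison principle, applied with arbitrarily small $\eta$ of both signs, yields
$$B=F_0+o(1/p_m).$$
Step 1 therefore applies to $F=B$, and Eq. (16) holds for $\epsilon\le x\le K$.

*Step 3: from $B$ to $a$.* The shell $|x-1|\le\ell^{-1/4}$ carries the weight $N+o(1)$, and on it $T/C_{11}=o(p_m)$. Integrating Eq. (4) over this shell gives
$$|a+p_m|\lesssim(I/p_m)^{1/2}+o(p_m). \tag{17}$$
Let $M(t)$ now be the supremum of $E/p_m$ from a fixed late time up to $t$. By Eqs. (3) and (17),
$$\int_s^{2s}a_-\lesssim sp_m(s)+\big[sE(s)/p_m(s)\big]^{1/2}\lesssim\big[1+M(s)^{1/2}\big]\,sp_m(s).$$
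Summing over dyadic intervals in Eq. (8) gives $M\lesssim1+M^{1/2}$. Hence $E\lesssim p_m$.

Put $t'=t-p_m^{-2}=t(1-1/\ell)$. Equation (17) gives $\int_{t'}^ta_-^2\lesssim1$. By Eq. (6), $I(t)\lesssim I(s)$ for all $s\in[t',t]$. Averaging over $s$,
$$I(t)\lesssim p_m^2\,[E(t')-E(t)]. \tag{18}$$
In particular $I\lesssim p_m^3$, so $|a|\lesssim p_m$. By Eq. (10), $|b|\lesssim p_m$ too. We may now take $\beta=1/3$ and use Eq. (14) with $F=B$. Since $K$ is arbitrary, this extends Eq. (16) to all $x\ge\epsilon$.

It remains to compute $E$. For $x\le K$ we have $w=O(p_m)$, and $C$ lies between $cp$ and a power of $t$. Hence
$$2E_p=pC_{11}+w^2\Psi+O(\ln t+|\ln p|).$$
Because $d>2$, these modes contribute $Np_m/2+o(p_m)$ to $E$.

For $x>K$ we use the variables $(\phi-\psi,\sqrt p\,\phi)$, in which $H_*$ is the identity. Equations (10), (11) and (14) show that in these variables $C/T=1+O(p_m/p+t^{-1/3}p^{-1/2})$. Therefore $E_p\lesssim p_m^2/p^2+t^{-2/3}/p$, whose integral over $x>K$ is $o(p_m)$.

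The terms $\alpha^2$ and $\delta^2$ are $O(p_m^2)$. We conclude that $E=[N/2+o(1)]\,p_m$.

Since $p_m(t')/p_m(t)\to1$, Eq. (18) improves to $I=o(p_m^3)$. Equation (17) then gives $a=-[1+o(1)]p_m$. The law for $m$ follows from $\dot\delta=-\Gamma[(1+a)\delta+qa]$, and the proof is complete.

### B. The boundary of the mixed phase

Let $N=0$ and $2<d<4$. Define
$$f_\theta(x)=x^2\int_0^1e^{2\theta x(1-\sqrt\sigma)-x^2(1-\sigma)}d\sigma,\qquad\Phi(\theta)=\int_0^\infty[f_\theta(x)-1]\,x^{d/2-2}dx .$$
Expansion at $\sigma=1$ gives $f_\theta=1+\theta/x+O(x^{-2})$ at large $x$, so $\Phi$ is finite. It is continuous and strictly increasing. It is negative at $\theta=0$, where $f_0=1-e^{-x^2}$, and it tends to $+\infty$ with $\theta$. Hence it has a unique zero $\theta_d>0$.

The profile $f_\theta$ and the condition $\Phi=0$ are those found for critical model B in Refs. [5,6]. We show that this solution is a global attractor of the two-field dynamics.

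**Theorem 3.** *If $N=0$ and $2<d<4$, every solution satisfies*
$$\sqrt t\,a\to-\theta_d,\qquad\sqrt t\,(m-q)\to q\,\theta_d,\qquad\sup_p\big|pC_{11}-Tf_{\theta_d}(p\sqrt t)\big|\to0 .$$

Take $h=t^{-1/2}$ and $x=p\sqrt t$. If $F=2\theta\sqrt t+o(\sqrt t)$, Eq. (13) gives $pC^F\to Tf_\theta(x)$ uniformly for $x\le K$. For $F=2\theta\sqrt t$, Eq. (14) controls $x\ge K$.

By Eq. (9), $\beta=d/8$, which exceeds $(d-2)/4$. Letting $t\to\infty$ and then $K\to\infty$, we obtain
$$t^{(d-2)/4}\Big(\int C^Fd\mu-\frac T{T_c}\Big)\to\kappa T\,\Phi(\theta),\qquad t^{(d-2)/4}\Big(S-\frac T{T_c}\Big)\to0 .$$
The comparison principle, with $\theta$ on either side of $\theta_d$, gives $B=2\theta_d\sqrt t+o(\sqrt t)$. This proves the scaling form for bounded $x$.

Equations (5) and (9) imply $\int_{t/2}^ta_-^2\lesssim1$. By Eq. (6), $I(t)\lesssim E(t/2)/t\lesssim t^{-1-d/4}$.

The shell $K\le x\le2K$ has measure of order $K^{d/2}t^{-d/4}$. On it $pC_{11}\ge T/2$ and
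$$\sqrt t\,(p-T/C_{11})=\theta_d+O(1/K)+o(1).$$
Integrating Eq. (4) over this shell gives $\limsup|\sqrt t\,a+\theta_d|\lesssim K^{-d/4}+K^{-1}$ for every large $K$. This proves the first limit, and Eq. (1) gives the second. Finally $|b|\lesssim t^{-1/2}$, so Eq. (14) applies to $F=B$ and extends the scaling form to all $x$.

### C. The pure phase

Let $N<0$, and put
$$w_0=\frac{a_*}{1+a_*},\qquad\chi=\frac1g+\frac{2m_*^2}{1+a_*}+T\int\frac{d\mu}{(p+a_*)^2}.$$

**Theorem 4.** *If $N<0$ and $C_{22}(p,0)\to\Delta$ as $p\to0$, then*
$$t^{d/2}(a-a_*)\to A=\frac{\Delta-T/w_0}{\chi\,(1+a_*)^2\,(4\pi w_0)^{d/2}},\qquad t^{d/2}(m-m_*)\to-\frac{m_*A}{1+a_*}.$$

By Theorem 1 we may shift time so that $a\ge a_*/2$. This leaves $\Delta$ unchanged, because $\dot C_{22}=O(p)$. Let $X=C-TH_*^{-1}$ and $G_1=G_{11}+G_{12}$. Duhamel's formula for $X$ and $\delta$ turns Eq. (1) into the exact relation
$$\frac{\alpha(t)}g+\int_0^t\mathcal K(t,s)\,\alpha(s)\,ds=\int\big[G(t,0)X(0)G(t,0)^{\sf T}\big]_{11}d\mu+O(e^{-ct}), \tag{19}$$
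$$\mathcal K=\Gamma m_*[m(t)+m_*]\,G_{11}\big|_{p=0}+2\Gamma T\int\frac{G_{11}G_1}{p+a_*}\,d\mu .$$

Comparison with the constant mass $a_*/2$ gives
$$G_{12}\lesssim e^{-cp(t-s)},\qquad G_{11}\lesssim e^{-c(t-s)}+p\,e^{-cp(t-s)}.$$
Therefore $|\mathcal K|\lesssim(1+t-s)^{-1-d/2}$. Comparison with the masses $a_*\pm\epsilon$ at late times gives $G_{12}(t,0)\to e^{-w_0x/2}/(1+a_*)$ at fixed $x=pt$. By dominated convergence, the right side of Eq. (19) equals $[\chi A+o(1)]\,t^{-d/2}$.

As $t\to\infty$, $\mathcal K(t,t-\tau)$ tends to the kernel $\mathcal K_*(\tau)$ computed with $a=a_*$ and $m=m_*$. For that kernel, $G_{11}=(e^{-\hat H\tau})_{11}$ is a positive combination of decaying exponentials. So is $G_1$, because $\partial_\tau G_1=-\Gamma(p+a_*)G_{11}$. The same identity gives $1/g+\int_0^\infty\mathcal K_*=\chi$.

It follows that the Laplace transform $\hat{\mathcal K}_*(z)$ has non-negative real part for $\operatorname{Re}z\ge0$. The Paley–Wiener theorem [9] states that an integrable kernel $k$ with $1+\hat k(z)\ne0$ on this half-plane has an integrable resolvent. It applies to $k=g\mathcal K_*$.

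For $y=(1+t)^{d/2}\alpha$, Eq. (19) and the bound on $\mathcal K$ give
$$y/g+\mathcal K_**y=\chi A+o(1)\Big[1+\sup_{s\le t}|y(s)|\Big].$$
Applying the resolvent shows first that $y$ is bounded, and then that $y\to A$. The limit for $m$ follows from $\dot\delta=-\Gamma[(1+a)\delta+m_*\alpha]$.

## V. Conclusions

We have obtained the following rules for the evolution at any positive temperature.

1) Every solution converges. The mixed phase, with $m\to2Q$, occupies the range $4Q^2<1-T/T_c$. The threshold $|Q|=1/2$ of Ref. [2] is the limit $T\to0$ of its boundary. For $d\le2$ there is no mixed phase.

2) In the mixed phase, the peak of the structure factor lies, in the original units, at
$$k_m^4\sim\frac{(d-2)\ln t}{32\,D\xi^2\,t}.$$
The coefficient is $d-2$ for every $T>0$, whereas the noiseless analysis [3,4] gives $d$. Zero temperature is therefore not representative of the late stage.

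3) Equations (15) and (16) give the structure factor of the mixed phase with its amplitude. In the units of Section I they contain neither $g$, nor $\Gamma$, nor the initial fluctuations. For $x<2$ they multiply the power of $t$ predicted in Ref. [5] by $(\ln t)^{(2-d/4)x(2-x)-3/2}$ and an explicit constant. The temperature shift obeys $\bar u=-[Q+o(1)]\,p_m$, so for $Q\ne0$ the order parameter approaches $2Q$ from the side $|m|>2|Q|$.

4) On the boundary, for $2<d<4$, ordinary scaling holds with a universal profile, and $\sqrt t\,(m-2Q)\to2Q\theta_d$.

5) In the pure phase the relaxation has a $t^{-d/2}$ tail. Its amplitude is proportional to the difference between the initial and equilibrium long-wavelength variances of the conserved field.

We have not treated $T=0$, where Eq. (5) fails, and on the boundary in $d\ge4$ we have proved only Theorem 1. The results concern the spherical model at infinite volume. Multiscaling is not expected to survive for a finite number of components [10], and we make no claim about the scalar model with a local constraint.

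## References

[1] S. Dai and R. L. Pego, Interfaces Free Bound. **7**, 187 (2005).

[2] U. Marini Bettolo Marconi, A. Crisanti and G. Iori, *A Soluble Phase Field Model*, arXiv:cond-mat/9701146.

[3] U. Marini Bettolo Marconi and A. Crisanti, Phys. Rev. Lett. **75**, 2168 (1995); arXiv:cond-mat/9603074.

[4] A. Coniglio and M. Zannetti, Europhys. Lett. **10**, 575 (1989). For the logarithmic prefactor at $T=0$, see A. J. Bray, Adv. Phys. **43**, 357 (1994).

[5] A. Coniglio, P. Ruggiero and M. Zannetti, Phys. Rev. E **50**, 1046 (1994), arXiv:cond-mat/9405003, Sec. 3.2.

[6] S. N. Majumdar and D. A. Huse, Phys. Rev. E **52**, 270 (1995); C. Sire, arXiv:cond-mat/0406333; F. Baumann and M. Henkel, arXiv:cond-mat/0611652, who attribute the self-consistency condition to J. G. Kissner (1992).

[7] D. Bakry and M. Émery, *Diffusions hypercontractives*, Lecture Notes in Math. **1123**, 177 (1985).

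[8] L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures* (Birkhäuser, 2005). For Gaussian flows, see M. Lambert, S. Chewi, F. Bach, S. Bonnabel and P. Rigollet, arXiv:2205.15902.

[9] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge, 1990), Ch. 2, Theorem 4.1.

[10] A. J. Bray and K. Humayun, Phys. Rev. Lett. **68**, 1559 (1992).
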